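\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\newcommand{\FF}{\mathbb{F}_2}

\begin{document}

\title{Turaev genus and the cycle space of an alternating decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Armond and Lowrance that the
alternating decomposition graph of a link diagram determines the genus of its
Turaev surface. Twice the genus is the rank of the mod $2$ dot product on the
cycle space of the graph. This leads to a closed formula for the genus, from
which we read off their classifications in genus one and two and their
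finiteness theorem in every genus.
\end{abstract}

\maketitle

\section{Introduction}

Soon after the Jones polynomial appeared \cite{Jones}, Kauffman
\cite{Kauffman}, Murasugi \cite{Murasugi}, and Thistlethwaite \cite{ThTree}
settled Tait's conjecture on the crossing numbers of alternating links. Turaev
\cite{Turaev} recast the argument in terms of a closed orientable surface
$F(D)$ built from a link diagram $D$. If $D$ is a connected diagram of $L$ with
$c(D)$ crossings, then the genus $g_T(D)$ of this surface satisfies
$$\Span V_L(t)\leq c(D)-g_T(D).$$
The surveys \cite{CK,KK} describe the later role of $g_T(D)$ as a measure of
the failure of $D$ to alternate.

Thistlethwaite \cite{ThBreadth} records that failure in a graph. Regard a
connected diagram $D$ as a $4$-valent graph in the sphere. Call an edge
{\em alternating} if it is an over-strand at exactly one of its two ends, and
{\em non-alternating} otherwise. Put two marked points on every non-alternating
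edge, and call the piece between them its {\em middle segment}. Whenever two
marked points on different edges are consecutive along the boundary of a face,
join them by an arc that follows the boundary just inside that face. These arcs
close up into disjoint simple closed curves $\gamma_1,\dots,\gamma_m$. The
{\em alternating decomposition graph} $G$ of $D$ has the curves as its vertices
and the middle segments as its edges, the ends of a segment being the curves
through its two marked points. A connected alternating diagram is assigned a
single vertex. For a disconnected diagram, one takes the disjoint union of the
graphs of the components and adds the genera of their Turaev surfaces.

The purpose of this paper is to give a simple proof of the following theorem
\cite[Theorem 1.1]{AL}, and of the classification theorems that accompany it.

\begin{theorem}[Armond--Lowrance]
\label{thm:main}
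The genus $g_T(D)$ depends only on the isomorphism class of the alternating
decomposition graph of $D$.
\end{theorem}

One may therefore write $g_T(G)$ for $g_T(D)$. The proof in \cite{AL} transfers
the genus to a ribbon graph built from an embedding of $G$, finds a bigon or a
vertex of degree two, and derives a recursion for the genus. It then compares
two embeddings by induction, tracing boundary components through a case
analysis. Our proof needs no induction and no embedding of $G$. It identifies
the genus outright.

Throughout, homology groups, vector spaces, and ranks are taken over $\FF$. A
graph $\Gamma$ may have multiple edges, and $v(\Gamma)$, $e(\Gamma)$, and
$k(\Gamma)$ count its vertices, edges, and components. Its {\em cycle space}
$Z(\Gamma)=H_1(\Gamma)$ consists of the edge sets with an even number of ends
at each vertex. Let $r(\Gamma)$ be the rank of the bilinear form
$$x\cdot y=|x\cap y| \bmod 2$$
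on $Z(\Gamma)$. If $\Gamma$ is bipartite, as every alternating decomposition
graph is, let $M(\Gamma)$ be the matrix whose rows and columns are indexed by
the two sides of a bipartition and whose $(u,w)$ entry is the number of edges
from $u$ to $w$, modulo two.

\begin{theorem}
\label{thm:formula}
If $G$ is the alternating decomposition graph of $D$, then
\begin{equation}
\label{eq:rank}
2g_T(D)=r(G)
\end{equation}
and
\begin{equation}
\label{eq:formula}
g_T(D)=k(G)+\tfrac12 e(G)-v(G)+\rank M(G).
\end{equation}
\end{theorem}

Equation \eqref{eq:rank} alone gives Theorem \ref{thm:main}. It also shows that
the cycle matroid of $G$ already determines the genus. Equation
\eqref{eq:formula} is the form suited to classification.

We keep the terminology of \cite{AL}. An alternating decomposition graph is
{\em reduced} if it is a single vertex, or if each of its components has more
than one vertex and cannot be disconnected by deleting fewer than three edges.
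Write $H^2$ for the graph $H$ with all edges doubled and $C_i$ for the cycle of
length $i\geq 2$. A {\em doubled path} in a graph is a copy of $P^2$, for a path
$P$, whose interior vertices meet no further edges. A {\em doubled path
extension} replaces two parallel edges joining distinct vertices by a doubled
path of length two through a new vertex, and a {\em doubled path contraction}
is the inverse move. These moves generate {\em doubled path equivalence}; the
intermediate graphs need not be bipartite. The next three statements are
Theorems 1.2, 1.4, and 1.5 of \cite{AL}, with an explicit bound added to the
last.

\begin{theorem}[Armond--Lowrance]
\label{thm:one}
For a reduced alternating decomposition graph $G$, the following are
equivalent: $g_T(G)=1$; $G=C_i^2$ for some even $i$; $G$ is doubled path
equivalent to $C_2^2$.
\end{theorem}

Four more families of graphs occur in genus two.
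\begin{itemize}
\item $C_i^2\oplus_1C_j^2$ consists of two doubled cycles sharing one vertex.
\item $C_{i,j,l}^2$ consists of two vertices joined by three doubled paths of
lengths $i$, $j$, and $l$.
\item $K_4(p,q)$ is a four-cycle whose two pairs of opposite vertices are
joined by doubled paths of lengths $p$ and $q$.
\item $K_4(p)\oplus_2K_4(q)$ is the complete bipartite graph $K_{2,4}$ with its
four vertices of degree two joined in pairs by doubled paths of lengths $p$
and $q$.
\end{itemize}

\begin{theorem}[Armond--Lowrance]
\label{thm:two}
A reduced alternating decomposition graph has Turaev genus two exactly when its
doubled path equivalence class contains one of
$$C_2^2\sqcup C_2^2,\quad C_2^2\oplus_1C_2^2,\quad C_{1,1,1}^2,\quad
K_4(2,2),\quad K_4(2)\oplus_2K_4(2).$$
\end{theorem}

\begin{theorem}
\label{thm:finite}
For each $g\geq 0$, the reduced alternating decomposition graphs of Turaev
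genus $g$ fall into finitely many doubled path equivalence classes. If
$g\geq1$, each of them is doubled path equivalent to a graph with at most $8g$
vertices and $18g$ edges.
\end{theorem}

The proofs in \cite{AL} of the first two of these theorems go through a
separate description of the graphs of genus zero, to which pairs of edges are
then added in all possible ways. Kim \cite{Kim} independently classified prime
diagrams of genus one and two by surgery along arcs. His result also lists the
embeddings of the graphs, which we do not consider. Here the classifications
come from the observation that, for reduced graphs, \eqref{eq:formula} writes
the genus as a sum of three non-negative integers.

Our tools are classical. Expressing the genus of an embedded graph as a rank
over $\FF$ is a known device; see Mohar \cite{Mohar} and, for a recent account,
Yu, Hao, Liu, and Li \cite{YHLL}. Lemma \ref{lem:intersection} is a version of
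the familiar description of intersection numbers as dot products for curves
passing through crosscaps, as in Fulek and Kyn\v{c}l \cite{FK}. For boundaries
of faces of $D$, Kim \cite{Kim} uses the same intersection property and
attributes it to Armond, Druivenga, and Kindred \cite{ADK}. Lemma
\ref{lem:algebra} is the standard computation of the bicycle space of a graph
\cite{RR,GR}. Equation \eqref{eq:formula} could also be obtained by combining
the ribbon graph of \cite{AL} with Shank's theorem \cite{Shank,GR}, which
counts the left-right walks of a plane graph by the nullity of its mod $2$
Laplacian. We use none of these results, and we have not seen Theorem
\ref{thm:formula} in the literature. From topology we need only two facts: the
mod $2$ intersection form of a closed surface is nondegenerate, and two
transverse systems of closed curves in the sphere cross an even number of
times.

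Section \ref{sec:surface} recalls the Turaev surface and computes its
intersection form. Section \ref{sec:graphs} contains the proofs of Theorems
\ref{thm:main} and \ref{thm:formula}, and Section \ref{sec:classification}
those of Theorems \ref{thm:one}, \ref{thm:two}, and \ref{thm:finite}.

\section{The Turaev surface}
\label{sec:surface}

Let $D$ be a connected diagram with at least one crossing, and let $E$ be its
set of non-alternating edges. A regular neighborhood $N_0$ of $D$ in the sphere
consists of a disk for each crossing and a band for each edge. Form a surface
$N$ by giving a half-twist to the band of each edge in $E$, that is, by cutting
off one end of the band and regluing it by a reflection. The {\em Turaev
surface} $F(D)$ is $N$ with its boundary circles capped by disks. This is
Turaev's construction \cite{Turaev}; see also \cite[Section 2]{AL}.

To compare it with the description by Kauffman states, label a corner of a
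crossing $A$ or $B$ according to which resolution joins the two half-edges
bounding that corner. The labels alternate around a crossing, and the label to
the left of an outgoing half-edge is determined by whether the half-edge is
over or under. Consequently,
\begin{equation}
\label{eq:corners}
\parbox{.8\textwidth}{the corners at the two ends of one side of an edge have
the same label if and only if the edge is alternating.}
\end{equation}
In $N$, therefore, every side of a band joins corners with the same label, and
the boundary circles of $N$ correspond to the circles of the all-$A$ and
all-$B$ states. If these states have $s_A$ and $s_B$ circles, we recover the
usual formula
$$2g_T(D)=\dim H_1(F(D))=2+c(D)-s_A-s_B.$$

The graph $D$ lies in $N$ as a deformation retract, and $F(D)$ is obtained from
$N$ by attaching disks. Hence inclusion induces a surjection
$$Z(D)\longrightarrow H_1(F(D)),\qquad x\longmapsto[x].$$

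\begin{lemma}
\label{lem:intersection}
For $x,y\in Z(D)$, the intersection number of $[x]$ and $[y]$ in $F(D)$ is
$|x\cap y\cap E|$ modulo two.
\end{lemma}

\begin{proof}
In $N_0$, draw one arc along the band of each edge of $x$. An even number of
ends arrive at each disk. Join them in pairs inside the disk to get a system
$\xi$ of closed curves. Construct $\eta$ from $y$ in the same way, disjoint
from $\xi$ in the bands and in general position in the disks. Since $N_0$ lies
in the sphere, $\xi$ and $\eta$ cross an even number of times.

Now pass to $N$. Keep the parts of $\xi$ and $\eta$ that lie in the disks, and
reconnect them along the bands. In a twisted band used by both systems, the
reflection has exchanged the order of the two endpoints at one end, so we draw
the two arcs with one crossing, as in Figure \ref{fig:band}. No other band
needs a crossing. The new systems represent $[x]$ and $[y]$, and the number of
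their crossings has increased by $|x\cap y\cap E|$.
\end{proof}

\begin{figure}[h]
\centering
\begin{tikzpicture}[thick]
\fill[black!10] (0,0) rectangle (3.5,1.2);
\draw (0,0) -- (3.5,0) (0,1.2) -- (3.5,1.2);
\draw[dashed] (0,0) -- (0,1.2) (3.5,0) -- (3.5,1.2);
\draw[red] (0,.9) node[left]{$\xi$} -- (3.5,.9) node[right]{$\xi$};
\draw[blue] (0,.3) node[left]{$\eta$} -- (3.5,.3) node[right]{$\eta$};
\draw[very thick,->] (4.6,.6) -- (5.6,.6);
\begin{scope}[xshift=6.7cm]
\fill[black!10] (0,0) rectangle (3.5,1.2);
\draw (0,0) -- (3.5,0) (0,1.2) -- (3.5,1.2);
\draw[dashed] (0,0) -- (0,1.2) (3.5,0) -- (3.5,1.2);
\draw[red] (0,.9) node[left]{$\xi$} -- (3.5,.3) node[right]{$\xi$};
\draw[blue] (0,.3) node[left]{$\eta$} -- (3.5,.9) node[right]{$\eta$};
\end{scope}
\end{tikzpicture}
\caption{The band of an edge in $x\cap y\cap E$, laid flat, before and after
its right end is reglued by a reflection.}
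\label{fig:band}
\end{figure}

\section{Alternating decomposition graphs}
\label{sec:graphs}

Let $D$ be connected and non-alternating, and identify the edge set of its
alternating decomposition graph $G$ with $E$. The curves $\gamma_i$ meet $D$
only at the marked points, where they cross it transversely. Let $D^\circ$ be
$D$ with the interiors of the middle segments removed. Each arc of $\gamma_i$
follows a portion of the boundary of a face, and that portion is a path in
$D^\circ$ with the same endpoints as the arc. Therefore
\begin{equation}
\label{eq:component}
\text{the marked points on $\gamma_i$ all lie in one component of $D^\circ$.}
\end{equation}

\begin{lemma}
\label{lem:onto}
The linear map $x\mapsto x\cap E$ takes $Z(D)$ onto $Z(G)$.
\end{lemma}

\begin{proof}
An element $x$ of $Z(D)$ is a union of closed curves in the sphere, so it
crosses each $\gamma_i$ an even number of times. These crossings are exactly
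the ends at the vertex $\gamma_i$ of the edges in $x\cap E$. Thus
$x\cap E\in Z(G)$.

Conversely, take a cycle of $G$. By \eqref{eq:component}, its successive middle
segments can be linked by paths in $D^\circ$. The result is a closed walk in
$D$ that traverses each middle segment of the cycle once and traverses no other
middle segment. Its class in $Z(D)$ maps to the given cycle. Since cycles span
$Z(G)$, the map is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove \eqref{eq:rank}, whose right side depends only on the abstract graph
$G$. Both sides add over the components of $D$. Both vanish for a connected
alternating diagram, since then $F(D)$ is a sphere and $G$ is a vertex. So let
$D$ be connected and non-alternating. We have two surjections
$$H_1(F(D))\longleftarrow Z(D)\longrightarrow Z(G).$$
By Lemma \ref{lem:intersection}, the intersection form on the left and the dot
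product on the right pull back to the same form on $Z(D)$. Pulling back along a
surjection preserves the rank of a form. Hence $r(G)$ is the rank of the
intersection form, which is $2g_T(D)$ by nondegeneracy.
\end{proof}

The closed formula and the classifications use three properties of $G$ that are
due to Thistlethwaite \cite{ThBreadth}. We include their proofs.

\begin{lemma}
\label{lem:properties}
An alternating decomposition graph is planar and bipartite, and all of its
degrees are even.
\end{lemma}

\begin{proof}
We may assume that $D$ is connected and non-alternating. The curves $\gamma_i$
together with the middle segments form a graph in the sphere, and $G$ is the
minor obtained by collapsing each curve. So $G$ is planar. The set of all edges
of $D$ belongs to $Z(D)$, so $E\in Z(G)$ by Lemma \ref{lem:onto}; that is, all
degrees are even.

Color the faces of $D$ in checkerboard fashion, and call a crossing positive or
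negative according as its $A$-corners are black or white. By
\eqref{eq:corners}, an edge is alternating exactly when the crossings at its
ends have the same sign. Each component of $D^\circ$ thus has a sign, and by
\eqref{eq:component} so does each $\gamma_i$. Every edge of $G$ joins curves of
opposite signs.
\end{proof}

For a loopless graph $\Gamma$, let $A(\Gamma)$ be its adjacency matrix, with
edges counted modulo two.

\begin{lemma}
\label{lem:algebra}
If $\Gamma$ is loopless and all of its degrees are even, then
$$r(\Gamma)=2k(\Gamma)+e(\Gamma)-2v(\Gamma)+\rank A(\Gamma).$$
If $\Gamma$ is also bipartite, then $\rank A(\Gamma)=2\rank M(\Gamma)$.
\end{lemma}

\begin{proof}
We drop $\Gamma$ from the notation. Let $\partial$ be the vertex-edge incidence
matrix. Then $Z=\ker\partial$ and $Z^\perp=\im\partial^T$, and
$\partial\partial^T=A$ because the degrees are even. The kernel of $\partial^T$
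consists of the functions on the vertices that are constant on components, so
it has dimension $k$, and $\dim Z=e-v+k$. The radical of the dot product on $Z$
is
$$Z\cap Z^\perp=\partial^T(\ker A).$$
As $\ker\partial^T\subseteq\ker A$, the radical has dimension $v-\rank A-k$.
Subtracting this from $\dim Z$ gives the formula. In the bipartite case,
$A=\left(\begin{smallmatrix}0&M\\M^T&0\end{smallmatrix}\right)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Equation \eqref{eq:rank} was proved above, and Lemmas \ref{lem:properties} and
\ref{lem:algebra} turn it into \eqref{eq:formula}.
\end{proof}

\begin{example}
Join two vertices $a$ and $b$ by four paths $a,p_i,q_i,b$, where
$1\leq i\leq4$. Add doubled paths of length two from $p_1$ to $p_2$, from $p_3$
to $p_4$, from $q_1$ to $q_2$, and from $q_3$ to $q_4$. The resulting graph $G$
is connected and $4$-regular, so $g_T(G)=1+\rank M(G)$. The nonzero rows of
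$M(G)$ are the four independent vectors $p_i+b$ and their sum. Hence
$g_T(G)=5$, the value found by recursion in \cite[Section 3]{AL}.
\end{example}

\begin{proposition}
\label{prop:moves}
Among loopless graphs with even degrees, doubled path equivalence preserves
$k$, $e-2v$, and $\rank A$. In particular, it preserves $r$.
\end{proposition}

\begin{proof}
An extension adds one vertex of degree four and two edges. It changes neither
the other degrees nor the number of components, and its only effect on $A$ is
to add a zero row and a zero column. Now apply Lemma \ref{lem:algebra}.
\end{proof}

\section{Turaev genus classification results}
\label{sec:classification}

A single vertex has Turaev genus zero. In this section, $G$ is any other
reduced alternating decomposition graph. Its degrees are even and at least
three, hence at least four. Put
$$k=k(G),\qquad
\varepsilon=\tfrac12e(G)-v(G)=\tfrac14\sum_u(\deg u-4),\qquad
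\rho=\rank M(G).$$
Then \eqref{eq:formula} reads
\begin{equation}
\label{eq:three}
g_T(G)=k+\varepsilon+\rho,
\qquad\text{with integers } k\geq1,\ \varepsilon\geq0,\ \rho\geq0.
\end{equation}
Here $\varepsilon=0$ means that $G$ is $4$-regular, and $\rho=0$ means that
$G=H^2$ for some loopless graph $H$. If both vanish, then $H$ is $2$-regular
and bipartite, so $G$ is a disjoint union of doubled cycles of even length.

\begin{proof}[Proof of Theorem \ref{thm:one}]
If $g_T(G)=1$, then $(k,\varepsilon,\rho)=(1,0,0)$, so $G=C_i^2$ with $i$ even.
Such a graph contracts to $C_2^2$. Finally, $r(C_2^2)=2$ by Lemma
\ref{lem:algebra}, so if $G$ is doubled path equivalent to $C_2^2$, then
$g_T(G)=1$ by Proposition \ref{prop:moves} and \eqref{eq:rank}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
The five listed graphs are bipartite with even degrees, and their triples
$(k,\varepsilon,\rho)$ are, in order,
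$$(2,0,0),\quad(1,1,0),\quad(1,1,0),\quad(1,0,1),\quad(1,0,1).$$
Each has $r=4$ by Lemma \ref{lem:algebra}. By Proposition \ref{prop:moves} and
\eqref{eq:rank}, an alternating decomposition graph equivalent to one of them
has Turaev genus two.

Conversely, let $g_T(G)=2$. Equation \eqref{eq:three} leaves three
possibilities for $(k,\varepsilon,\rho)$.

\smallskip
{\bf Case 1:} $(2,0,0)$. Then $G$ is a disjoint union of two doubled cycles,
and it contracts to $C_2^2\sqcup C_2^2$.

\smallskip
{\bf Case 2:} $(1,1,0)$. Then $G=H^2$, where $H$ is connected and loopless, has
all degrees at least two, and satisfies $\sum_u(\deg_Hu-2)=2$. Apart from
vertices of degree two, $H$ has either one vertex of degree four or two of
degree three. It has no bridge, because $G$ is reduced. So $H$ consists either
of two cycles sharing a vertex or of three paths joining two vertices, and $G$
contracts to $C_2^2\oplus_1C_2^2$ or to $C_{1,1,1}^2$.

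\smallskip
{\bf Case 3:} $(1,0,1)$. Then $G$ is connected and $4$-regular. The ones in a
matrix of rank one over $\FF$ fill a rectangle $P\times Q$. Hence $G$ is the
edge-disjoint union of the complete bipartite graph $K$ on $P$ and $Q$ and a
doubled graph $H^2$, which we take without isolated vertices. The degrees of
$K$ are even and at most four, and $K\neq K_{4,4}$ because $G$ is planar. Thus
$K$ is $K_{2,2}$ or $K_{2,4}$. Either way it has exactly four vertices of
degree two.

These four vertices have degree one in $H$. All other vertices of $H$ lie
outside $K$ and have degree two in $H$. No component of $H$ is a cycle, since
$G$ is connected. So $H$ consists of two disjoint paths that join the four
vertices in pairs. If $K=K_{2,4}$, then $G=K_4(p)\oplus_2K_4(q)$. If
$K=K_{2,2}$, which is a four-cycle, then the paths join opposite vertices;
otherwise the two edges of $K$ between the pairs would disconnect $G$. So
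$G=K_4(p,q)$. In both families, doubled path moves change $p$ and $q$ to two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
By \eqref{eq:three}, the only reduced graph of genus zero is a single vertex.
Let $g_T(G)=g\geq1$. Apply doubled path contractions to $G$ until none is
possible, and call the result $\Gamma$. This graph is loopless, and its degrees
are even and at least four. By Proposition \ref{prop:moves}, it has $k$
components and satisfies
$$\sum_u(\deg u-4)=4\varepsilon,\qquad \rank A(\Gamma)=2\rho.$$

A vertex of degree four whose column in $A(\Gamma)$ is zero sends all four of
its edges to a single neighbor, since otherwise a contraction would be
possible. Every vertex of $\Gamma$ is therefore of at least one of the
following kinds.
\begin{enumerate}
\item {\em Its column in $A(\Gamma)$ is nonzero.} Choose $2\rho$ rows that span
the row space. A nonzero column has a one in some chosen row, so the vertex is
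adjacent to one of $2\rho$ fixed vertices. The degrees of those vertices sum to
at most $8\rho+4\varepsilon$, which bounds the number of vertices of this kind.
\item {\em It has degree at least six, or it is joined by four edges to a
vertex of degree at least six.} A vertex of even degree $d\geq6$ accounts for
at most $1+\lfloor d/4\rfloor\leq d-4$ vertices of this kind, so there are at
most $4\varepsilon$ in all.
\item {\em It lies in a component isomorphic to $C_2^2$.} There are at most
$2k$ such vertices.
\end{enumerate}
Adding these bounds and using \eqref{eq:three}, we obtain
$$v(\Gamma)\leq8\rho+8\varepsilon+2k\leq8g,\qquad
e(\Gamma)=2v(\Gamma)+2\varepsilon\leq18g.$$
Only finitely many graphs satisfy these inequalities, so there are only
finitely many equivalence classes.
\end{proof}

\begin{thebibliography}{YHLL26}

\bibitem[ADK15]{ADK}
C.~Armond, N.~Druivenga, and T.~Kindred, \emph{Heegaard diagrams corresponding
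to Turaev surfaces}, J. Knot Theory Ramifications \textbf{24} (2015), 1550026.

\bibitem[AL17]{AL}
C.~W. Armond and A.~M. Lowrance, \emph{Turaev genus and alternating
decompositions}, Algebr. Geom. Topol. \textbf{17} (2017), 793--830;
arXiv:1507.02771.

\bibitem[CK14]{CK}
A.~Champanerkar and I.~Kofman, \emph{A survey on the Turaev genus of knots},
arXiv:1406.1945.

\bibitem[FK18]{FK}
R.~Fulek and J.~Kyn\v{c}l, \emph{The $\mathbb{Z}_2$-genus of Kuratowski
minors}, arXiv:1803.05085.

\bibitem[GR01]{GR}
C.~Godsil and G.~Royle, \emph{Algebraic graph theory}, Graduate Texts in
Mathematics, vol. 207, Springer, 2001, Chapters 14 and 17.

\bibitem[Jon85]{Jones}
V.~F.~R. Jones, \emph{A polynomial invariant for knots via von Neumann
algebras}, Bull. Amer. Math. Soc. \textbf{12} (1985), 103--111.

\bibitem[Kau87]{Kauffman}
L.~H. Kauffman, \emph{State models and the Jones polynomial}, Topology
\textbf{26} (1987), 395--407.

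\bibitem[Kim18]{Kim}
S.~Kim, \emph{Link diagrams with low Turaev genus}, Proc. Amer. Math. Soc.
\textbf{146} (2018), 875--890.

\bibitem[KK19]{KK}
S.~Kim and I.~Kofman, \emph{Turaev surfaces}, arXiv:1901.09995.

\bibitem[Moh89]{Mohar}
B.~Mohar, \emph{An obstruction to embedding graphs in surfaces}, Discrete Math.
\textbf{78} (1989), 135--142.

\bibitem[Mur87]{Murasugi}
K.~Murasugi, \emph{Jones polynomials and classical conjectures in knot theory},
Topology \textbf{26} (1987), 187--194.

\bibitem[RR78]{RR}
P.~Rosenstiehl and R.~C. Read, \emph{On the principal edge tripartition of a
graph}, Ann. Discrete Math. \textbf{3} (1978), 195--226.

\bibitem[Sha75]{Shank}
H.~Shank, \emph{The theory of left-right paths}, Combinatorial Mathematics III,
Lecture Notes in Math., vol. 452, Springer, 1975, pp.~42--54.

\bibitem[Thi87]{ThTree}
M.~B. Thistlethwaite, \emph{A spanning tree expansion of the Jones polynomial},
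Topology \textbf{26} (1987), 297--309.

\bibitem[Thi88]{ThBreadth}
M.~B. Thistlethwaite, \emph{An upper bound for the breadth of the Jones
polynomial}, Math. Proc. Cambridge Philos. Soc. \textbf{103} (1988), 451--456.

\bibitem[Tur87]{Turaev}
V.~G. Turaev, \emph{A simple proof of the Murasugi and Kauffman theorems on
alternating links}, Enseign. Math. (2) \textbf{33} (1987), 203--225.

\bibitem[YHLL26]{YHLL}
X.~Yu, R.-X. Hao, J.~Liu, and Z.~Li, \emph{Partial Petrial polynomials of
ribbon graphs}, arXiv:2604.21942.

\end{thebibliography}

\end{document}
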